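\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\GL{\operatorname{GL}}
\def\End{\operatorname{End}}
\def\rank{\operatorname{rank}}
\def\rk{\operatorname{rk}}
\def\ord{\operatorname{ord}}
\def\Ker{\operatorname{Ker}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\let\tensor=\otimes
\let\eps=\varepsilon

\begin{document}

\title{Tensor powers and amalgams of linear sofic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a linear sofic group over an arbitrary field has an
approximation in the rank metric in which every element of order $m$
lies at distance exactly $1-1/m$ from the identity. The same
construction shows that linear sofic groups are closed under
amalgamated products and HNN extensions over amenable subgroups, and
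under wreath products. The proofs realize Bernoulli shifts inside
tensor powers of matrices.
\end{abstract}
\maketitle

Let $K$ be a field. For an endomorphism $a$ of a non-zero
finite-dimensional $K$-vector space $V$ put $\rk a=\rank a/\dim V$.
Fix a non-principal ultrafilter $\omega$ on $\NN$. A sequence $(V_k)$
of such spaces determines the $K$-algebra
$$
M=\prod_k\End(V_k)\Big/\bigl\{(a_k):\lim_\omega\rk a_k=0\bigr\},
\qquad \rk (a_k)=\lim_\omega\rk a_k,
$$
which we call a \emph{rank ultraproduct}. Its unit group $M^\times$ is
the metric ultraproduct of the groups $\GL(V_k)$. A countable group is
\emph{linear sofic} (over $K$) if it embeds into some $M^\times$. This
class was introduced by Arzhantseva and P\u aunescu \cite{AP}, and it
contains the sofic groups. Apart from unit groups, all groups below
are countable. We settle two problems about linear sofic groups.

The first is amplification in positive characteristic. For an
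embedding $\rho$ the numbers $\rk(\rho(g)-1)$, $g\neq1$, may be
arbitrarily small, and one asks how large they can be made. Over $\CC$
the lower bound $1/4$ was obtained in \cite{AP} from the Jordan forms
of tensor powers, and Stolz \cite{St} carried the basic theory over to
arbitrary fields. Mallahi-Karai and Mohammadi Yekta \cite{MM} found the
optimal constants over $\CC$, namely $1/2$ for all groups and $1$ for
torsion-free groups. Their theorem does not cover characteristic $p$,
where Jordan blocks need not grow: if $(a-1)^p=0$, then all tensor
powers of $a$ satisfy the same equation. Theorem \ref{regular} gives
both constants, in a sharper form, over every field.

The second problem is permanence. Amalgamation over an amenable
subgroup preserves hyperlinearity (Brown, Dykema, and Jung \cite{BDJ})
and soficity (Elek and Szab\'o \cite{ES2} and P\u aunescu \cite{Pa},
after Collins and Dykema \cite{CD}). For linear sofic groups the
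closest results known to us concern free products without amalgamation
\cite{St}, and wreath products whose acting group is sofic (Hayes and
Sale \cite{HS}). Theorem \ref{permanence} allows amalgamation over any
amenable subgroup, and any linear sofic acting group.

We use the following rules, all inherited from matrices. One has
$\rk(a+b)\le\rk a+\rk b$ and $\rk ab\le\min(\rk a,\rk b)$. If
$z_1,\dots,z_n$ are orthogonal idempotents and $a_i\in z_iMz_i$, then
$\rk\sum a_i=\sum\rk a_i$. The tensor product of elements of two rank
ultraproducts is formed componentwise, and
$\rk(a\tensor b)=\rk a\cdot\rk b$. Changing one factor at a time we
obtain
\begin{equation}
\rk(a^{\tensor n}-b^{\tensor n})\le n\rk(a-b).\label{telescope}
\end{equation}
A product of two linear sofic groups is linear sofic: if $\rho$ and
$\rho'$ are embeddings, then so is
$(g,g')\mapsto(\rho(g)\tensor1)\oplus(1\tensor\rho'(g'))$.

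Approximate solutions of rank conditions are made exact by the usual
diagonal argument.

\begin{lemma}\label{diagonal}
Let $P_1,P_2,\dots$ be non-commutative polynomials over $K$ in
countably many variables, and let $I_1,I_2,\dots$ be closed
subintervals of $[0,1]$, possibly points. Suppose that for every $m$
the variables can be given values $x^{(m)}$ in a rank ultraproduct
$M^{(m)}$ such that $\rk P_j(x^{(m)})$ has distance less than $1/m$
from $I_j$ for all $j\le m$.
\begin{enumerate}
\item[(1)] Then there are values $x$ in some rank ultraproduct with
$\rk P_j(x)\in I_j$ for all $j$.
\item[(2)] If $M^{(m)}=M$ for all $m$, then $x$ can be found in $M$.
In this case the $P_j$ may also involve constants from $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose representing sequences $(x^{(m)}_k)_k$, and fix representatives
of the constants. Let $D_m$ be the set of those $k\ge m$ for which the
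matrices $x^{(m)}_k$ satisfy the same $m$ strict inequalities as
$x^{(m)}$. Then $D_m\in\omega$. For (1) pick $k(m)\in D_m$ and take the
sequence $(x^{(m)}_{k(m)})_m$. For (2) put $x_k=x_k^{(m)}$, where $m$
is the largest index with $k\in D_m$, and put $x_k=0$ if there is no
such index.
\end{proof}

Let $H$ be a subgroup of $G$. A \emph{Bernoulli representation} of the
pair $(G,H)$ is a homomorphism $\rho:G\to M^\times$ together with an
idempotent $f\in M$ that commutes with $\rho(H)$, such that the
idempotents
$$
f_{gH}=\rho(g)f\rho(g)^{-1},\qquad gH\in G/H,
$$
commute with each other and satisfy
\begin{equation}
\rk\prod_{c\in C}f_c=2^{-|C|}\qquad\text{for all finite }C\subset G/H.
\label{bernoulli}
\end{equation}
For $H=1$ we speak of a Bernoulli representation of $G$. The case
$H=1$ of part (2) below is a linear counterpart of the theorem of Elek
and Lippner \cite{EL} that Bernoulli shifts of sofic groups are sofic.

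\begin{theorem}\label{amplify}
Let $G$ be linear sofic over $K$.
\begin{enumerate}
\item[(1)] For every finite subset $X$ of $G$ there are a homomorphism
$\sigma:G\to M^\times$ and a non-zero idempotent $e\in M$, of
arbitrarily small rank, such that the idempotents
$e_x=\sigma(x)e\sigma(x)^{-1}$, $x\in X$, are orthogonal.
\item[(2)] For every amenable subgroup $H$ the pair $(G,H)$ has a
Bernoulli representation.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\sigma_0$ be an embedding of $G$, with underlying spaces
$V_k$, and let $\tau=\sigma_0\oplus1$, with underlying spaces
$V_k\oplus V_k$. We first show that for every $t\neq1$ there is a
non-zero idempotent $e^{(t)}$ with
$$
e^{(t)}\tau(t)e^{(t)}=0.
$$
Let $(a_k)$ represent $\sigma_0(t)$, and let $C_k$ be a complement of
$\Ker(1-a_k)$ in $V_k$. Choose a linear map $r_k:V_k\to C_k$ with
$r_k(v-a_kv)=v$ for $v\in C_k$, and define
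\begin{align*}
i_k&:C_k\to V_k\oplus V_k, & i_k(v)&=(v,v),\\
q_k&:V_k\oplus V_k\to C_k, & q_k(v,w)&=r_k(v-a_kw).
\end{align*}
Then $q_ki_k=1$ and $q_k(a_k\oplus1)i_k=0$. So $e^{(t)}=(i_kq_k)$ is an
idempotent satisfying the required equation, and its rank is
$\frac12\rk(\sigma_0(t)-1)>0$.

Now set $T=\{x^{-1}y: x,y\in X,\ x\neq y\}$ and
$$
\sigma=\bigotimes_{t\in T}\tau,\qquad e=\bigotimes_{t\in T}e^{(t)}.
$$
Then $\rk e>0$. For $t\in T$ the element $e\sigma(t)e$ is a tensor
product in which the factor with index $t$ vanishes. Hence
$e_xe_y=\sigma(x)e\sigma(x^{-1}y)e\sigma(y)^{-1}=0$ for distinct
$x,y\in X$. To make the rank small, tensor $\sigma$ with the trivial
representation on $K^N$, $N$ large, and $e$ with a projection onto a
line.

(2) Fix a system $R$ of representatives for $G/H$ with $1\in R$. Let
$S\subset R$ and $E\subset H$ be finite sets, $1\in S$, and let
$\eps>0$. Since $H$ is amenable, it has a non-empty finite subset
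$\Phi$ with $|h\Phi\mathbin\triangle\Phi|\le\eps|\Phi|$ for all
$h\in E$. Apply (1) to $X=S\Phi$ and put
$$
p=\sum_{x\in\Phi}e_x,\qquad \delta=\rk p=|\Phi|\rk e,\qquad
p_g=\sigma(g)p\sigma(g)^{-1}=\sum_{x\in g\Phi}e_x.
$$
With $\Phi$ fixed, we can take $\delta>0$ as small as we please. The
sets $s\Phi$, $s\in S$, lie in different cosets of $H$. Therefore the
$p_s$, $s\in S$, are orthogonal idempotents of rank $\delta$. Moreover
\begin{equation}
\rk(p_h-p)\le|h\Phi\mathbin\triangle\Phi|\rk e\le\eps\delta,
\qquad h\in E.\label{folner}
\end{equation}

We pass to a tensor power whose exponent is inversely proportional to
$\delta$:
$$
n=\lfloor(\log2)/\delta\rfloor,\qquad \rho=\sigma^{\tensor n},\qquad
f=(1-p)^{\tensor n}.
$$
The idempotents $\rho(s)f\rho(s)^{-1}=(1-p_s)^{\tensor n}$, $s\in S$,
commute. For $C\subset S$ their product over $C$ is
$(1-\sum_{s\in C}p_s)^{\tensor n}$, and its rank
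$(1-|C|\delta)^n$ tends to $2^{-|C|}$ as $\delta\to0$. On the other
hand, \eqref{telescope} and \eqref{folner} give
$$
\rk\bigl(\rho(h)f\rho(h)^{-1}-f\bigr)\le n\eps\delta\le\eps,
\qquad h\in E.
$$

A Bernoulli representation is a solution of countably many rank
conditions in the unknowns $f$ and $\rho(g)$, $g\in G$; an equation is
the condition that a rank be $0$. We have just satisfied any finite
number of these conditions with any prescribed precision, and Lemma
\ref{diagonal}(1) completes the proof.
\end{proof}

To exploit the theorem we need some ergodic theory. Let $(\rho,f)$ be
a Bernoulli representation of $G$. Give $\Omega=\{0,1\}^G$ the uniform
product measure $\mu$ and the action $(g\xi)(x)=\xi(g^{-1}x)$. If $G$
is infinite, this action is free outside a null set, since a point
fixed by $g\neq1$ is constant on infinitely many disjoint pairs
$\{x,gx\}$. Null sets will be ignored.

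The sets $\{\xi:\xi(x)=1\}$ freely generate the Boolean algebra of
clopen subsets of $\Omega$. Sending them to the commuting idempotents
$f_x$, we attach an idempotent $f_A$ to every clopen set $A$, with
\begin{equation}
\begin{aligned}
f_{A\cap B}&=f_Af_B, &\qquad f_{\Omega\setminus A}&=1-f_A,\\
f_{gA}&=\rho(g)f_A\rho(g)^{-1}, &\qquad \rk f_A&=\mu(A).
\end{aligned}\label{boolean}
\end{equation}
The last equation follows from \eqref{bernoulli} by inclusion and
exclusion. It implies $\rk(f_A-f_B)\le\mu(A\mathbin\triangle B)$. Now
$M$ is complete in the metric $\rk(a-b)$: if $\rk(a_i-a_j)\le\eps_j$
for $i\ge j$, apply Lemma \ref{diagonal}(2) to the conditions
$\rk(x-a_j)\le\eps_j$. Hence $A\mapsto f_A$ extends by continuity to
all measurable sets, and \eqref{boolean} remains valid.

A \emph{tower partition} of $\Omega$ consists of finitely many
measurable sets $B_\nu$ and finite sets $\Phi_\nu\subset G$,
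$1\in\Phi_\nu$, such that the \emph{levels} $xB_\nu$, $x\in\Phi_\nu$,
partition $\Omega$. By \eqref{boolean} the elements
\begin{equation}
e^\nu_{x,y}=\rho(x)f_{B_\nu}\rho(y)^{-1},\qquad x,y\in\Phi_\nu,
\label{units}
\end{equation}
are matrix units. That is, $e^\nu_{x,y}e^\nu_{y,z}=e^\nu_{x,z}$, all
other products vanish, and $\sum_{\nu,x}e^\nu_{x,x}=1$.

Suppose that $G$ is infinite and amenable. By the theorem of Ornstein
and Weiss \cite{OW} (also see \cite{CFW}) the orbit relation on
$\Omega$ is an increasing union of measurable equivalence relations
with finite classes. We use it in the following form.
\begin{itemize}
\item[$(*)$] For finite $E\subset G$ and $\eps>0$ there is a tower
partition such that, for each $h\in E$, the levels $xB_\nu$ with
$hx\notin\Phi_\nu$ have total measure less than $\eps$.
\end{itemize}
Indeed, choose one of the finite relations so that for each $h\in E$
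the points $\xi$ not equivalent to $h\xi$ have measure less than
$\eps/2$. Split a measurable transversal according to the finite set
$\{x: x\xi\text{ is equivalent to }\xi\}$. This gives countably many
towers. Keep finitely many, of total measure greater than $1-\eps/2$,
and regard the remainder of $\Omega$ as a single tower with
$\Phi_\nu=\{1\}$.

Part (2) of the next theorem corresponds to the uniqueness of sofic
representations of amenable groups \cite{ES2}. The use of Bernoulli
shifts and hyperfiniteness for this purpose follows \cite{Pa}.

\begin{theorem}\label{regular}
Let $K$ be any field.
\begin{enumerate}
\item[(1)] Every linear sofic group $G$ has an embedding
$\rho:G\to M^\times$ with
$$
\rk(\rho(g)-1)=1-\frac1{\ord g}\qquad\text{for all }g\in G,
$$
where $1/\infty=0$. If $G$ is infinite, then every Bernoulli
representation of $G$ is such an embedding.
\item[(2)] Let $H$ be an infinite amenable group, and let $(\rho,f)$
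and $(\rho',f')$ be Bernoulli representations of $H$ in the same
algebra $M$. Then there is $u\in M^\times$ with
$u\rho(h)u^{-1}=\rho'(h)$ for all $h\in H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first assertion follows from the second and Theorem
\ref{amplify}, applied to $G\times\ZZ$. So let $G$ be infinite and let
$(\rho,f)$ be a Bernoulli representation. It suffices to prove the
formula, which implies injectivity.

Suppose that $\ord g=m<\infty$. The group $\langle g\rangle$ acts
freely on $\Omega$, and a measurable fundamental domain gives a
partition with a single tower. The matrix units \eqref{units} define a
unital homomorphism from the algebra of $m\times m$ matrices over $K$
to $M$. It preserves $\rk$, because each diagonal matrix unit goes to
an element of rank $1/m$, and every matrix is a sum of diagonal matrix
units up to invertible factors. The matrix of an $m$-cycle goes to
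$\rho(g)$. Thus $\rk(\rho(g)-1)=(m-1)/m$.

Suppose that $g$ has infinite order. Given $m\ge2$ and $\eps>0$,
Rokhlin's lemma yields a set $B$ such that $B,gB,\dots,g^{m-1}B$ are
disjoint and have total measure at least $1-\eps$. Let
$A=B\cup\dots\cup g^{m-2}B$ and $a=f_A\rho(g)f_A$. Then
$$
a^{m-1}=\rho(g)^{m-1}f_{A\cap g^{-1}A\cap\dots\cap g^{-(m-1)}A}=0.
$$
So $f_A(1-\rho(g))f_A=f_A-a$ is a unit of $f_AMf_A$, and
$$
\rk(\rho(g)-1)\ge\rk f_A\ge(1-1/m)(1-\eps).
$$
It follows that $\rk(\rho(g)-1)=1$.

(2) First we note that idempotents of equal rank are conjugate in $M$.
If $(e_k)$ represents an idempotent, then $e_k$ restricts to a
projection of $\Ker(e_k^2-e_k)$, and the relative codimension of this
subspace tends to $0$ along $\omega$. So we may assume that the $e_k$
are projections. Two projections of ranks $r$ and $r'$ are conjugate
up to an error of rank $|r-r'|$, and the claim follows.

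Given a finite set $E\subset H$ and $\eps>0$, choose a tower partition
of $\{0,1\}^H$ as in $(*)$. Let $e^\nu_{x,y}$ and $d^\nu_{x,y}$ be the
matrix units \eqref{units} for $\rho$ and $\rho'$. Both $e^\nu_{1,1}$
and $d^\nu_{1,1}$ have rank $\mu(B_\nu)$, so that
$v_\nu e^\nu_{1,1}v_\nu^{-1}=d^\nu_{1,1}$ for some unit $v_\nu$. The
element
$$
u=\sum_{\nu,x}d^\nu_{x,1}v_\nu e^\nu_{1,x}\quad\text{has the inverse}
\quad\sum_{\nu,x}e^\nu_{x,1}v_\nu^{-1}d^\nu_{1,x},
$$
and $ue^\nu_{x,y}u^{-1}=d^\nu_{x,y}$. Whenever $x,hx\in\Phi_\nu$, we
get
$$
u\rho(h)u^{-1}d^\nu_{x,x}=ue^\nu_{hx,x}u^{-1}=d^\nu_{hx,x}
=\rho'(h)d^\nu_{x,x}.
$$
For $h\in E$ the remaining idempotents $d^\nu_{x,x}$ have total rank
less than $\eps$. Therefore $\rk(u\rho(h)u^{-1}-\rho'(h))<\eps$. Now
apply Lemma \ref{diagonal}(2) to the equations $uv=vu=1$ and
$u\rho(h)v=\rho'(h)$, $h\in H$, in the unknowns $u$ and $v$.
\end{proof}

\begin{remark}\label{reg-rem}
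(a) Linear soficity is a local property. Suppose that every finite
subset $F$ of $G$ has an injective map $\pi$ to a linear sofic group
with $\pi(xy)=\pi(x)\pi(y)$ whenever $x,y,xy\in F$. Compose $\pi$ with
an embedding from Theorem \ref{regular}(1), and apply Lemma
\ref{diagonal}(1) to the relations of $G$ and the conditions
$\rk(\rho(g)-1)\ge1/2$, $g\neq1$. This shows that $G$ is linear sofic.
In particular, increasing unions of linear sofic groups and residually
linear sofic groups are linear sofic. (Compare \cite{AP} and
\cite{St}; any uniform constant is enough here.)

(b) A Bernoulli representation of $G$ is injective on the group
algebra $K[G]$. For let $a=\sum_{s\in S}a_ss$ with $S\neq\emptyset$
and all $a_s\neq0$. Let $B$ consist of those $\xi$ that take the value
$1$ at the identity and vanish on the rest of $S^{-1}S$. The sets
$sB$, $s\in S$, are disjoint, and therefore
$f_{sB}\rho(a)f_B=a_s\rho(s)f_B\neq0$. A square matrix over $M$ with a
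one-sided inverse has full rank and is invertible. So $K[G]$ is stably
finite if $G$ is linear sofic over $K$. For sofic groups this is due
to Elek and Szab\'o \cite{ES1}, and for $K=\CC$ the embedding of the
group algebra is in \cite{AP}.
\end{remark}

We turn to the permanence properties. If $H$ is a subgroup of $G$ and
$\alpha:H\to G$ is an injective homomorphism, then the associated HNN
extension is
$$
G*_\alpha=\langle G,s\mid shs^{-1}=\alpha(h),\ h\in H\rangle.
$$
It contains $G$. A word $g_0s^{\eta_1}g_1\cdots s^{\eta_r}g_r$ with
$g_i\in G$ and $\eta_i=\pm1$ is \emph{reduced} if it has no subword
$sgs^{-1}$ with $g\in H$ and no subword $s^{-1}gs$ with
$g\in\alpha(H)$. Every element is given by a reduced word, and by
Britton's lemma a reduced word with $r\ge1$ is not the identity
\cite[IV.2]{LS}. For a group $L$ we write $L\wr_{G/H}G$ for the
semidirect product $L^{(G/H)}\rtimes G$, where $L^{(G/H)}$ is the group
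of finitely supported maps $G/H\to L$.

\begin{theorem}\label{permanence}
Let $K$ be any field, and let $H$ be an amenable group.
\begin{enumerate}
\item[(1)] If $G\supset H$ is linear sofic, then so is $G*_\alpha$ for
every injective homomorphism $\alpha:H\to G$.
\item[(2)] If $G_1,G_2\supset H$ are linear sofic, then so is
$G_1*_HG_2$. More generally, the fundamental group of a countable
connected graph of linear sofic groups with amenable edge groups is
linear sofic.
\item[(3)] If $L$ and $G\supset H$ are linear sofic, then so is
$L\wr_{G/H}G$. In particular the restricted wreath product $L\wr G$ is
linear sofic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We begin with the case in which $\alpha$ is the inclusion, and
denote the stable letter by $t$. Then $G*_\alpha=F\rtimes G$, where
$F$ is the free group on the elements $t_{gH}=gtg^{-1}$, $gH\in G/H$.
By Remark \ref{reg-rem}(a) it is enough to show that every $w\neq1$
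survives under some homomorphism to the unit group of a rank
ultraproduct. For $w\notin F$ use the projection to $G$.

Let $w=w(t_{c_1},\dots,t_{c_r})\in F$, with distinct cosets $c_i$.
Since free groups are residually finite, there are a finite group $Q$
and elements $q_i\in Q$ with $q=w(q_1,\dots,q_r)\neq1$. Let $\lambda$
be the regular representation of $Q$ over $K$, and choose a surjective
map $\theta:\{0,1\}^m\to Q$. Take a Bernoulli representation
$(\rho,f)$ of $(G,H)$. Write $f_c^1=f_c$ and $f_c^0=1-f_c$, and put
$$
z_{b,c}=f_c^{b_1}\tensor\dots\tensor f_c^{b_m},\qquad
b\in\{0,1\}^m,\ c\in G/H.
$$
These idempotents commute. For fixed $c$ they are orthogonal with sum
$1$, and for $c=H$ they commute with all $\rho(h)^{\tensor m}$,
$h\in H$. So
$$
\pi(g)=\rho(g)^{\tensor m}\tensor1,\qquad
\pi(t)=\sum_b z_{b,H}\tensor\lambda(\theta(b))
$$
defines a homomorphism on $G*_\alpha$, and
$\pi(t_c)=\sum_b z_{b,c}\tensor\lambda(\theta(b))$. Choose $b(i)$ with
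$\theta(b(i))=q_i$, and let $z=\prod_i z_{b(i),c_i}$. By
\eqref{bernoulli} and inclusion and exclusion, $\rk z=2^{-mr}$. Since
$\pi(t_{c_i})^{\pm1}(z\tensor y)=z\tensor\lambda(q_i)^{\pm1}y$ for
every $y$, we conclude that
$$
(\pi(w)-1)(z\tensor1)=z\tensor(\lambda(q)-1)\neq0.
$$

Now let $\alpha$ be arbitrary. If $G$, $H$, $\alpha$ are replaced by
$G\times\ZZ$, $H\times\ZZ$, $\alpha\times\mathrm{id}$, then
$G*_\alpha$ is replaced by $(G*_\alpha)\times\ZZ$. Thus we may assume
that $H$ is infinite. Let $(\rho,f)$ be a Bernoulli representation of
$G$ in $M$. By Theorem \ref{regular}(1) we can identify $G$ with
$\rho(G)$. Both $(\rho|_H,f)$ and $(\rho\circ\alpha,f)$ are Bernoulli
representations of $H$, and Theorem \ref{regular}(2) gives
$u\in M^\times$ with $uhu^{-1}=\alpha(h)$ for $h\in H$. The subgroup
$\Gamma$ of $M^\times$ generated by $G$ and $u$ is countable, hence
linear sofic. By the first case, so is
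$$
\Gamma'=\langle\Gamma,t\mid tht^{-1}=h,\ h\in H\rangle.
$$
The inclusion of $G$ and $s\mapsto ut$ define a homomorphism
$G*_\alpha\to\Gamma'$. It sends $sgs^{-1}$ to $u(tgt^{-1})u^{-1}$ and
$s^{-1}gs$ to $t^{-1}(u^{-1}gu)t$. As $u^{-1}gu\in H$ if and only if
$g\in\alpha(H)$, reduced words go to reduced words. By Britton's lemma
the homomorphism is injective.

(2) Let $H_1$ and $H_2$ be the two copies of $H$ in $G=G_1\times G_2$,
and let $\alpha:H_1\to H_2$ be the identification. The maps
$g_1\mapsto g_1$ and $g_2\mapsto s^{-1}g_2s$ agree on $H$ and define a
homomorphism $G_1*_HG_2\to G*_\alpha$, which is injective on $G_1$. An
element outside $G_1$ is an alternating product of elements of
$G_1\setminus H_1$ and $G_2\setminus H_2$ with at least one factor of
the second kind. Its image is a reduced word involving $s$. So the
homomorphism is injective, and (1) applies.

The fundamental group of a finite graph of groups is built from the
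vertex groups by finitely many amalgams and HNN extensions over the
edge groups. That of a countable graph is an increasing union of such
groups, and Remark \ref{reg-rem}(a) applies.

(3) We return to the notation
$R,S,E,\eps,\sigma,p,\delta,n$ from the proof of Theorem
\ref{amplify}(2), and identify $G/H$ with $R$. The group $L\wr_{G/H}G$
is the quotient of $L*G$ by the relations saying that $L$ commutes
with $H$, and that the groups $sLs^{-1}$, $s\in R$, commute with each
other. Let $\lambda$ be an embedding of $L$ into the units of a rank
ultraproduct, and define a homomorphism $\pi$ on $L*G$ by
$$
\pi(g)=(\sigma(g)\tensor1)^{\tensor n},\qquad
\pi(l)=\bigl(1+p\tensor(\lambda(l)-1)\bigr)^{\tensor n}.
$$
The groups $\pi(sLs^{-1})$, $s\in S$, commute with each other because
the $p_s$ are orthogonal. By \eqref{telescope} and \eqref{folner},
$\rk(\pi(hlh^{-1})-\pi(l))\le\eps$ for $h\in E$ and $l\in L$.

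Let $b\in L^{(G/H)}$ have non-empty support $C\subset S$, and fix
$s_0\in C$. The word $\tilde b=\prod_{s\in C}s\,b(s)s^{-1}$, with the
factors in some fixed order, satisfies
$$
\pi(\tilde b)=\Bigl(1+\sum_{s\in C}p_s\tensor
\bigl(\lambda(b(s))-1\bigr)\Bigr)^{\tensor n}.
$$
Put $y=(1-\sum_{s\in C}p_s)\tensor1$. The idempotents
$$
z_i=y^{\tensor(i-1)}\tensor(p_{s_0}\tensor1)\tensor y^{\tensor(n-i)},
\qquad i=1,\dots,n,
$$
are orthogonal and commute with $\pi(\tilde b)$. The element
$(\pi(\tilde b)-1)z_i$ arises from $z_i$ by changing the $i$-th factor
to $p_{s_0}\tensor(\lambda(b(s_0))-1)$. Hence
$$
\rk(\pi(\tilde b)-1)\ge
n\delta\,(1-|C|\delta)^{n-1}\rk\bigl(\lambda(b(s_0))-1\bigr).
$$
As $\delta\to0$, the right hand side tends to
$$
c_b=2^{-|C|}(\log2)\rk\bigl(\lambda(b(s_0))-1\bigr)>0,
$$
a number independent of $S$, $E$, and $\eps$. Apply Lemma
\ref{diagonal}(1) to the defining relations of $L\wr_{G/H}G$ and the
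conditions $\rk(\pi(\tilde b)-1)\ge c_b$, $b\neq1$. We obtain a
homomorphism from $L\wr_{G/H}G$ onto a linear sofic group that is
injective on $L^{(G/H)}$. Together with the projection to $G$ it embeds
$L\wr_{G/H}G$ into a product of two linear sofic groups.
\end{proof}

We close with an example showing that Theorem \ref{regular}(1) is
sharp over every field. (The optimality of $1/2$ over $\CC$ was proved
in \cite{MM}.) Let $\ell$ be a prime, let $G$ be the direct sum of
infinitely many copies of $\ZZ/\ell\ZZ$, and let $\rho:G\to M^\times$
be any homomorphism. If $K$ has characteristic $\ell$, then
$(\rho(g)-1)^\ell=0$, and Sylvester's rank inequality gives
$\rk(\rho(g)-1)\le1-1/\ell$ for all $g$. Otherwise we may adjoin the
$\ell$-th roots of unity to $K$ without changing any rank. For a
subgroup $A$ of order $\ell^r$, let $e_\chi\in M$ be the image of the
idempotent of $K[A]$ belonging to the character $\chi$. Then
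$$
\sum_{g\in A}\rk(\rho(g)-1)
=\sum_\chi\bigl|\{g\in A:\chi(g)\neq1\}\bigr|\cdot\rk e_\chi
\le\ell^r(1-1/\ell).
$$
The left hand side has $\ell^r-1$ terms with $g\neq1$, and $r$ is
arbitrary. So in both cases
$$
\inf_{g\neq1}\rk(\rho(g)-1)\le1-1/\ell.
$$
Taking $\ell=2$, we see that $1/2$ is the largest constant valid for
all linear sofic groups over $K$.

\end{document}
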